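\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\target}{\hat t}
\newcommand{\cmp}{\mathrel{\triangleleft}}
\newcommand{\CMSO}{\textup{CMSO}}
\newcommand{\BC}{{\setlength\fboxsep{1pt}\fbox{$\forall$}}\textup{CMSO}}

\title{A Short Proof of the Approximation Meta-Theorem\\
for Quantitative Second Order Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

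\begin{abstract}
Dreier, Ganian and Hamm extended Courcelle's theorem to a logic \BC\ that can
compare the weights of sets, at the price of evaluating comparisons only up to
a factor of $1+\eps$. We give a short proof of their meta-theorem, for both
cliquewidth and treewidth.

The original proof tabulates formulas with rounded thresholds. We instead keep
a short list of actual partial solutions, and discard one whenever a similar
one is at least as good. As no formula is ever rounded, we need no extension of
the Feferman--Vaught theorem and no translation of the query into table
formulas. The resulting algorithm is linear in the size of an arbitrary
cliquewidth-expression. For treewidth, this improves the dependence on the
number $n$ of vertices from $n^{1.001}$ to $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Courcelle's theorem~\cite{Cou90}, every graph property definable in counting
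monadic second order logic (\CMSO) can be tested in linear time on graphs of
bounded treewidth. One can also optimize a linear target over the solutions of
a formula~\cite{ALS91,CM93}, and without edge set quantifiers the same holds
along a cliquewidth-expression of bounded width~\cite{CMR00}. These results do
not allow a formula to say that one set is larger than another, or smaller than
a number given in the input. Such statements are needed for \textsc{Equitable
Coloring}, \textsc{Bounded Degree Vertex Deletion} and \textsc{Capacitated
Dominating Set}, all of which are W[1]-hard parameterized by treewidth.

Dreier, Ganian and Hamm~\cite{DGH} showed that a little slack in the
comparisons restores tractability. Their logic \emph{Blocked CMSO}, written
\BC, expresses the three problems above, and their meta-theorem evaluates each
of its queries approximately in fixed-parameter time. The proof occupies five
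sections of their article.\footnote{Section numbers and comparisons refer to
the full version, arXiv:2305.02056, where these are Sections~6--10.} Here we
derive the theorem from four short lemmas.

\subsection{Overview of Our Contribution}

A \BC-formula is assembled from \emph{blocks} $\forall\bar Y\,\psi(\bar X\bar
Y)$. A block may compare weights of the sets $\bar X$ freely, but only one side
of one comparison may depend on $\bar Y$. For instance, deleting $X$ leaves
maximum degree at most $d$ exactly if
\[
 \forall Y\,\bigl(|Y|\le d\ \lor\
 \text{``$Y$ is not the neighborhood of a vertex in $G-X$''}\bigr).
\]
A query asks for a solution maximizing a linear target. An approximate answer
has two parts. The \emph{conservative} solution is feasible and at least as
good as every solution that satisfies the comparisons with a margin. The
\emph{eager} solution may violate the comparisons slightly, and is at least as
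good as every feasible solution.

\begin{theorem}[Simplified Main Result]
For a \BC-query with constraint $\phi$, conservative and eager solutions of
accuracy $1+\eps$ can be found in time $(\log M/\eps)^{f(|\phi|,k)}\cdot|\chi|$,
given a $k$-expression $\chi$ of the graph. Here $f$ is computable and $M$
bounds the weights and the coefficients of $\phi$.
\end{theorem}

This yields the meta-theorems of~\cite{DGH} in full, as stated in
Section~\ref{sec:meta}. From the literature we use only the two standard
ingredients of Courcelle's theorem itself: algorithms that find an expression,
and the translation of plain \CMSO\ into tree automata.

\subsection{Proof Techniques}

\paragraph{Basic Idea.}
Fix an assignment of $\bar X$, and think of $\bar Y$ as chosen by an adversary
who wants to falsify a block. A finite automaton handles everything in $\psi$
except the comparisons. Among all choices of $\bar Y$ that the automaton cannot
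tell apart, the adversary does best by making the one term that depends on
$\bar Y$ as large or as small as possible. An assignment is therefore described
by a bounded number of minima and maxima, which we call its \emph{profile}.

\paragraph{Discarding Instead of Rounding.}
The profile of a union of partial assignments is obtained from the profiles of
its parts using $+$, $\min$ and $\max$. These operations preserve relative
error. So if two partial assignments have nearly equal profiles, we may discard
the one with the smaller target value. The survivors keep their \emph{exact}
profiles. At the end we test each of them against the constraint and against
its loosening, and obtain both solutions from the same list.

\paragraph{Controlling the Error.}
Each discarding step costs some accuracy, and an expression may be very deep.
We therefore do not process it from the leaves up, but merge neighboring pieces
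in rounds. Round $i$ is allowed a relative error of $\eps/(4i^2)$ and performs
at most $(3/4)^{i-1}|\chi|$ merges. Both the errors and the costs then form
convergent series.

\paragraph{Comparison with the Original Proof.}
In~\cite{DGH}, the same minima and maxima are constrained by thresholds inside
so-called table formulas, and the thresholds are rounded. This calls for
\begin{itemize}
\item an exact Feferman--Vaught theorem for table formulas, and an approximate
one that tracks the denominators of all thresholds;
\item a rewriting of the query as a disjunction of rounded table formulas that
is stable under loosening and tightening;
\item expressions of logarithmic depth, and two runs of the algorithm on
perturbed queries.
\end{itemize}
The first item is replaced by the one-line recurrence~\eqref{eq:compose} and
the second by the equivalence~\eqref{eq:block}. In place of the third we use an
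elementary lemma on matchings in trees and a single run.

\paragraph{Article Structure.}
Sections~\ref{sec:prelims} and~\ref{sec:logic} fix definitions, and
Section~\ref{sec:meta} states the meta-theorems.
Sections~\ref{sec:profiles}--\ref{sec:final} contain the proof.

\subsection{Related Work}

The closest work is~\cite{DGH}. The logic, the notion of an approximate answer
and the theorem are theirs, and so is the insight that one should control the
extreme values of a universal term separately for each logical type. Their
notion of approximation builds on that of Dreier and Rossmanith~\cite{DR21}.
Earlier, Lampis~\cite{Lam14} treated the problems above individually by
rounding table entries geometrically, and showed that logarithmic depth keeps
the error small. Exact algorithms for extensions of MSO by cardinality
constraints appear in~\cite{Sze11,GO13,KKMT19}. Recently, Gima~\cite{Gim26} used
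the optimal value per formula to evaluate optimality predicates exactly.

The tools that we combine are classical. Discarding near-duplicates is the
trimming technique for approximation schemes~\cite{IK75,Woe00}, and our lists
are a form of approximate Pareto set~\cite{PY00}. Merging in rounds is tree
contraction~\cite{MR85}, with clusters in the style of
Frederickson~\cite{Fre97}; see Courcelle and Vanicat~\cite{CV03} for the
balancing of cliquewidth-expressions. An error budget proportional to
$\eps/i^2$ on level $i$ is familiar from merge-and-reduce constructions of
coresets~\cite{HM04}. Our contribution is the observation that these tools,
applied to profiles, prove the whole meta-theorem.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary. We write $\bar X$ for a tuple, $\bar X\bar Y$ for
concatenation, and take unions of tuples entrywise. An arithmetic operation
counts as one step.\footnote{The bounds of~\cite{DGH} need such a convention
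too, since they do not depend on the coefficients of the target. Our algorithm
only adds and compares target values, once they are known for single vertices.}

\subsection{Graphs, Cliquewidth and Treewidth}

A graph $G$ has $n\ge1$ vertices. It may carry vertex colors and weight
functions $w\colon V(G)\to\N$, and we put $w(W)=\sum_{v\in W}w(v)$. For
$\CMSO_2$, edges may have colors and weights as well.

A \emph{$k$-expression} builds a graph from single vertices with labels in
$\{1,\dots,k\}$, using disjoint union, renaming of a label, and insertion of all
edges between two distinct labels. The \emph{cliquewidth} $\cw(G)$ is the least
$k$ for which $G$ has a $k$-expression. We view an expression $\chi$ as a rooted
tree with $|\chi|$ nodes. Its leaves are the vertices of $G$, and each node has
at most two children. We denote treewidth by $\tw(G)$.

\begin{theorem}[\cite{FK22}; \cite{Bod96} with \cite{CR05}]\label{thm:expr}
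For some computable $g$, one can compute a $g(\cw(G))$-expression of a given
graph $G$ in time $g(\cw(G))\cdot n^2$, and a $g(\tw(G))$-expression in time
$g(\tw(G))\cdot n$.
\end{theorem}

\subsection{Logic}

The logic $\CMSO_1$ quantifies over vertices and vertex sets. Its atoms test
equality, membership, adjacency, colors, and $|X|\equiv a\pmod r$. The logic
$\CMSO_2$ adds variables for edges and edge sets, and an incidence atom. As
usual, the moduli $r$ count towards the length $|\phi|$ of a formula. We use the
automaton form of Courcelle's theorem. (Colors are treated like free set
variables, and several formulas are handled by a product automaton.)

\begin{theorem}[{\cite{CMR00}, \cite[Section~6.3]{CE12}}]\label{thm:automaton}
Given $k$ and a finite set $\Psi$ of $\CMSO_1$-formulas with free set variables
among $\bar Z$, one can compute a deterministic tree automaton consisting of
\begin{itemize}
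\item a finite set $Q$ of states and a subset $F_\psi\subseteq Q$ for each
$\psi\in\Psi$,
\item a state for each leaf, determined by its label, its colors and the sets of
$\bar Z$ containing it, and
\item a transition function $Q\to Q$ or $Q^2\to Q$ for each unary or binary
operation,
\end{itemize}
such that the following holds. On every $k$-expression of a graph $G$ and for
every assignment $\bar A$ of $\bar Z$, the state reached at the root lies in
$F_\psi$ if and only if $G\models\psi(\bar A)$.
\end{theorem}

\section{The Extended Logic}\label{sec:logic}

All notions in this section are from~\cite{DGH}.

\subsection{The Tractable Fragment}

A \emph{weight term} in set variables $Z_1,\dots,Z_\ell$ has the form
$a+\sum_{1\le i,j\le\ell}a_{ij}\,w_i(Z_j)$, where the $w_i$ name weight
functions. We call $a$ its \emph{offset}. A \emph{comparison} is an atom
$s\cmp s'$, where ${\cmp}\in\{\le,<\}$ and $s,s'$ are weight terms with
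$a,a_{ij}\in\N$. We write $\ge$ and $>$ by exchanging sides. Each coefficient
counts as one symbol. Comparisons never occur in the scope of a negation.

A \emph{block} is a formula $\forall\bar Y\,\psi$, where $\bar Y$ is a possibly
empty tuple of set variables and $\psi$ is a \CMSO-formula that may contain
comparisons. Its weight terms may use only the free set variables $\bar X$ of
the block, with at most one exception. The \emph{exceptional} term may use
$\bar X\bar Y$, and occurs on only one side of one comparison.

\begin{definition}
The logic \BC\ is the closure of the blocks under $\land$, $\lor$ and
existential quantification. A \emph{query} $(\phi,\target)$ consists of a
\BC-formula $\phi(\bar X)$ and a weight term $\target(\bar X)$ with arbitrary
integer coefficients, called the \emph{target}.
\end{definition}

We write \BC$_1$ or \BC$_2$ according to the underlying logic. Throughout, $M$
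is two plus the largest number occurring as a weight in $G$ or in a weight term
of $\phi$.

\subsection{Approximation}

For $\lambda>0$, let $\phi_\lambda$ arise from $\phi$ by replacing each
comparison $s\cmp s'$ with $s/\lambda\cmp\lambda s'$. Thus $\phi_1=\phi$. For
$\alpha\ge1$, the formula $\phi_\alpha$ is the \emph{$\alpha$-loosening} and
$\phi_{1/\alpha}$ is the \emph{$\alpha$-tightening} of $\phi$. Put
\[
 \opt(\phi_\lambda)=\max\{\target(\bar W)\mid G\models\phi_\lambda(\bar W)\},
 \qquad\text{where }\max\emptyset=-\infty.
\]

\begin{definition}\label{def:answer}
An \emph{$\alpha$-approximate answer} to $(\phi,\target)$ on $G$ consists of
values $m^-,m^+$ with
\[
 \opt(\phi_{1/\alpha})\le m^-\le\opt(\phi)\le m^+\le\opt(\phi_\alpha).
\]
If $m^-$ is finite, the answer includes a \emph{conservative} solution
$\bar W^-$ with $G\models\phi(\bar W^-)$ and $\target(\bar W^-)=m^-$. If $m^+$ is
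finite, it includes an \emph{eager} solution $\bar W^+$ with
$G\models\phi_\alpha(\bar W^+)$ and $\target(\bar W^+)=m^+$.
\end{definition}

\section{The Algorithmic Meta-Theorems}\label{sec:meta}

In the following statements, $f$, $f_1$ and $f_2$ are computable functions.

\begin{theorem}[Approximation of \BC$_1$]\label{thm:cw}
Given a graph $G$, a \BC$_1$-query $(\phi,\target)$ and $0<\eps\le1/2$, a
$(1+\eps)$-approximate answer can be computed within each of the time bounds
\[
 \Bigl(\frac{\log M}{\eps}\Bigr)^{f_1(|\phi|,\cw(G))}\cdot n^2
 \qquad\text{and}\qquad
 \Bigl(\frac1\eps\Bigr)^{f_2(|\phi|,\cw(G))}\cdot M^{0.001}\cdot n^2 .
\]
\end{theorem}

\begin{theorem}[Approximation of \BC$_2$]\label{thm:tw}
The same holds for \BC$_2$-queries, with $\tw(G)$ in place of $\cw(G)$ and $n$
in place of $n^2$.
\end{theorem}

In~\cite{DGH}, Theorem~\ref{thm:tw} is proved with $n^{1.001}$ in place of $n$.
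We also recover their result on exact evaluation.

\begin{theorem}[Exact Evaluation]\label{thm:exact}
For a \BC$_1$-query on a graph of cliquewidth $k$, or a \BC$_2$-query on a graph
of treewidth $k$, one can find an optimal solution, or determine that there is
no solution, in time $(M+n)^{f(|\phi|,k)}$.
\end{theorem}

\part*{Proofs}

\section{Profiles}\label{sec:profiles}

Fix a \BC$_1$-query $(\phi,\target)$, a graph $G$, a $k$-expression $\chi$ of
$G$, and $0<\eps\le1/2$. We call a quantity \emph{bounded} if it is at most a
computable function of $|\phi|$ and $k$.

We may assume that $\phi(\bar X)$ is built from blocks by $\land$ and $\lor$
alone. Indeed, a vertex quantifier $\exists x$ outside the blocks can be
replaced by a quantifier over a singleton set $Z$, if each block
$\forall\bar Y\psi$ in its scope is changed to
$\forall\bar Y\exists x\,(x\in Z\land\psi)$. After renaming, the existential set
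quantifiers move to the front. We then delete them and regard their variables
as free variables that the target ignores. This changes no value
$\opt(\phi_\lambda)$, and solutions project to solutions of the original
formula. By renaming and adding dummy variables, we also let all blocks quantify
the same tuple $\bar Y$.

Let $\tau$ be the set of weight terms in $\phi$. For a block
$\forall\bar Y\psi$ and a set $S$ of its comparisons, let $\psi[S]$ be the
$\CMSO_1$-formula obtained from $\psi$ by replacing the comparisons in $S$ with
``true'' and the others with ``false''. We fix the automaton of
Theorem~\ref{thm:automaton} for all the formulas $\psi[S]$, with free variables
$\bar X\bar Y$. Its number of states $|Q|$ is bounded.

\subsection{Definition of Profiles}

A \emph{cluster} is a connected set $C$ of nodes of $\chi$ with at most two
\emph{exits}, where an exit is a node outside $C$ whose parent is in $C$. An
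assignment \emph{on $C$} uses only those vertices of $G$ that are leaves of
$\chi$ in $C$. We write $\bar W$ for assignments of $\bar X$ and $\bar U$ for
assignments of $\bar Y$.

Given $\bar W$ and $\bar U$ on $C$, the automaton determines the state at the
top node of $C$ as a function of the states at the exits. We call this function
the \emph{behavior} of $\bar W\bar U$. A cluster has at most $|Q|^{|Q|^2}$
possible behaviors. When we evaluate the target or a term of $\tau$ on $C$, we
include its offset only if $C$ contains the root of $\chi$. Values therefore add
up over disjoint clusters. On the cluster $\chi$ itself, a behavior is just the
state at the root, and terms have their ordinary values.

\begin{definition}[Profile]
The \emph{profile} of $\bar W$ on $C$ consists of the set $B(\bar W)$ of
behaviors of $\bar W\bar U$, over all $\bar U$ on $C$, together with the natural
numbers
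\begin{align*}
 \lo_{b,t}(\bar W)&=\min\{t(\bar W\bar U)\mid \bar W\bar U\text{ has behavior }b\},\\
 \hi_{b,t}(\bar W)&=\max\{t(\bar W\bar U)\mid \bar W\bar U\text{ has behavior }b\}
\end{align*}
for all $b\in B(\bar W)$ and $t\in\tau$.
\end{definition}

\begin{definition}[Representation]
Let $\alpha\ge1$. An assignment $\bar W'$ on $C$ \emph{$\alpha$-represents}
$\bar W$ if $\target(\bar W')\ge\target(\bar W)$, $B(\bar W')=B(\bar W)$, and any
two corresponding numbers $x,x'$ of their profiles satisfy $x\le\alpha x'$ and
$x'\le\alpha x$. A list is \emph{$\alpha$-representative} for $C$ if every
assignment of $\bar X$ on $C$ is $\alpha$-represented by a member of the list.
\end{definition}

Clearly, if $\bar W''$ $\beta$-represents $\bar W'$ and $\bar W'$
$\alpha$-represents $\bar W$, then $\bar W''$ $\alpha\beta$-represents $\bar W$.

\subsection{Composition}

\begin{lemma}\label{lem:compose}
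Let the cluster $C$ be the disjoint union of clusters $C_1$ and $C_2$, and let
$\bar W_j,\bar W_j'$ be assignments on $C_j$. The profile of
$\bar W_1\cup\bar W_2$ can be computed from those of $\bar W_1$ and $\bar W_2$ in
bounded time. If $\bar W_j'$ $\alpha$-represents $\bar W_j$ for $j=1,2$, then
$\bar W_1'\cup\bar W_2'$ $\alpha$-represents $\bar W_1\cup\bar W_2$.
\end{lemma}

\begin{proof}
Say that the top node of $C_2$ is an exit of $C_1$. For behaviors $b_j$ on
$C_j$, let $b_1\circ b_2$ be the result of substituting $b_2$ into the argument
of $b_1$ for this exit. Choosing $\bar U$ on $C$ means choosing $\bar U_1$ on
$C_1$ and $\bar U_2$ on $C_2$ independently. Behaviors compose and values add.
Hence $B(\bar W_1\cup\bar W_2)$ consists of all $b_1\circ b_2$ with
$b_j\in B(\bar W_j)$, and
\begin{equation}\label{eq:compose}
 \hi_{b,t}(\bar W_1\cup\bar W_2)
 =\max_{b_1\circ b_2=b}\bigl(\hi_{b_1,t}(\bar W_1)+\hi_{b_2,t}(\bar W_2)\bigr),
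\end{equation}
where $b_j$ ranges over $B(\bar W_j)$. The same holds with $\lo$ and $\min$.
This gives the first claim. For the second, the sets of behaviors agree, the
inequalities $x\le\alpha x'$ and $x'\le\alpha x$ are preserved by $+$, $\min$ and
$\max$, and target values add.
\end{proof}

\section{List Computation}\label{sec:lists}

The order in which we merge clusters comes from a standard step of tree
contraction. A rooted tree is \emph{binary} if each node has at most two
children.

\begin{lemma}\label{lem:contract}
In a binary tree with $e$ edges, one can find in linear time a matching of at
least $e/4$ edges whose contraction leaves a binary tree.
\end{lemma}

\begin{proof}
Call an edge \emph{light} if its lower end has at most one child. At most $e/2$
nodes have two children, so at least $e/2$ edges are light. No node meets three
light edges, since it would have two children and a light edge to its parent.
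The light edges thus form disjoint paths. Take every other edge of each path,
starting with the first. Contracting a light edge replaces one child of its
upper end by at most one child, so the tree stays binary.
\end{proof}

\begin{lemma}\label{lem:list}
A $(1+\eps)$-representative list for $\chi$ can be computed in time
$(\log M/\eps)^{f(|\phi|,k)}\cdot|\chi|$, for a computable $f$. Each member is
stored with its exact profile and target value, and can be written out in time
$O(|\phi|\cdot|\chi|)$.
\end{lemma}

\begin{proof}
We maintain a partition of $\chi$ into clusters, with a list for each. At first,
every node is a cluster, whose list contains all of its at most $2^{|\bar X|}$
assignments. Their profiles are found by brute force.

In round $i=1,2,\dots$, consider the binary tree obtained by contracting each
cluster to a node; the children of a cluster correspond to its exits. We apply
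Lemma~\ref{lem:contract} to this tree and merge each matched pair $C_1,C_2$,
which again gives a cluster. Its list is built in two steps.
\begin{enumerate}
\item Form all unions of a member of the list for $C_1$ with a member of the
list for $C_2$, and compute their profiles by Lemma~\ref{lem:compose}.
\item Group together those unions whose profiles would coincide if every number
were rounded down to its $p_i=\lceil\log(8i^2/\eps)\rceil$ leading bits. From
each group keep one union of largest target value, with its unrounded profile
and pointers to its two parts.
\end{enumerate}
We stop when a single cluster remains. Following the pointers recovers any
member of its list.

\medskip\noindent\textbf{Accuracy.}
Two numbers with the same rounding in round $i$ differ by a factor of at most
$1+2^{1-p_i}\le\rho_i:=1+\eps/(4i^2)$. So every union formed in Step~1 is
$\rho_i$-represented by one kept in Step~2. By Lemma~\ref{lem:compose} and
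induction, all lists are $(\rho_1\cdots\rho_i)$-representative after round $i$.
Since $\sum_{j\ge1}j^{-2}<2$, we have $\rho_1\cdots\rho_i\le e^{\eps/2}\le1+\eps$.

\medskip\noindent\textbf{Running Time.}
Let $R=\log M/\eps$. As $R\ge2$, bounded factors can be absorbed into powers of
$R$. A cluster formed in round $i$ has at most $2^i$ nodes, and each node
contributes at most $2|\phi|^2M^2$ to a term of $\tau$. The numbers in its
profiles therefore have $O(i+\log|\phi|+\log M)$ bits, and at most
\[
 2^{p_i}\cdot O(i+\log|\phi|+\log M)
 =O\Bigl(\frac{i^2}{\eps}\,(i+\log|\phi|+\log M)\Bigr)
\]
different roundings. A profile consists of a bounded amount of numbers, and
there are boundedly many sets of behaviors. Hence, for some bounded integer $c$,
all lists in round $i$ have at most $(iR)^c$ members, and each merge in that
round takes time at most $(iR)^c$. By Lemma~\ref{lem:contract}, the contracted
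tree has at most $(3/4)^{i-1}|\chi|$ edges when round $i$ begins. Up to a
bounded factor, the total time is thus
\[
 \sum_{i\ge1}(3/4)^{i-1}|\chi|\,(iR)^c\ \le\ c!\,4^{c+1}R^c\,|\chi|,
\]
where we used $\sum_{i\ge1}i^cx^{i-1}\le c!/(1-x)^{c+1}$ for $0\le x<1$.
\end{proof}

\section{Deriving the Answer from the List}\label{sec:answer}

From now on, all profiles are taken on the cluster $\chi$, so that behaviors are
states. The next lemma is the only place where we use that a block has at most
one exceptional term.

\begin{lemma}\label{lem:read}
Let $\lambda>0$.
\begin{enumerate}
\item[(a)] Whether $G\models\phi_\lambda(\bar W)$ can be decided from the profile
of $\bar W$ in bounded time.
\item[(b)] If $G\models\phi_\lambda(\bar W)$ and $\bar W'$ $\alpha$-represents
$\bar W$, then $G\models\phi_{\alpha\lambda}(\bar W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are preserved by $\land$ and $\lor$, so consider a single block
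$\forall\bar Y\psi$. Since comparisons are never negated, $\psi[S]$ implies
$\psi[S']$ whenever $S\subseteq S'$. For $q\in B(\bar W)$, let
$S_\lambda(\bar W,q)$ be the set of comparisons $s\cmp s'$ of $\psi$ for which
\[
 \hi_{q,s}(\bar W)/\lambda\ \cmp\ \lambda\cdot\lo_{q,s'}(\bar W).
\]
We claim that
\begin{equation}\label{eq:block}
 G\models\forall\bar Y\,\psi_\lambda(\bar W\bar Y)
 \quad\Longleftrightarrow\quad
 q\in F_{\psi[S_\lambda(\bar W,q)]}\ \text{ for all }q\in B(\bar W).
\end{equation}

For an assignment $\bar U$, let $T(\bar U)$ be the set of comparisons $s\cmp s'$
of $\psi$ with $s(\bar W\bar U)/\lambda\cmp\lambda s'(\bar W\bar U)$. No
comparison contains a variable bound inside $\psi$. Therefore
$\psi_\lambda(\bar W\bar U)$ holds if and only if
$\psi[T(\bar U)](\bar W\bar U)$ holds.

Now fix $q\in B(\bar W)$ and consider the assignments $\bar U$ that lead to $q$.
Each has $T(\bar U)\supseteq S_\lambda(\bar W,q)$, by the definition of $\lo$ and
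$\hi$. Moreover, one of them gives equality. Only the exceptional term depends
on $\bar U$, so it suffices to maximize this term if it is a left-hand side, and
to minimize it if it is a right-hand side. (Without an exceptional term, any of
them will do.) By monotonicity, all these $\bar U$ satisfy
$\psi_\lambda(\bar W\bar U)$ if and only if this worst one does, that is, if and
only if $q\in F_{\psi[S_\lambda(\bar W,q)]}$. This proves~\eqref{eq:block}, and
with it~(a).

For~(b), we have $B(\bar W')=B(\bar W)$. Every comparison $s\cmp s'$ in
$S_\lambda(\bar W,q)$ satisfies
\[
 \frac{\hi_{q,s}(\bar W')}{\alpha\lambda}
 \ \le\ \frac{\hi_{q,s}(\bar W)}{\lambda}
 \ \cmp\ \lambda\cdot\lo_{q,s'}(\bar W)
 \ \le\ \alpha\lambda\cdot\lo_{q,s'}(\bar W').
\]
Thus $S_\lambda(\bar W,q)\subseteq S_{\alpha\lambda}(\bar W',q)$ for all
$q\in B(\bar W)$, and~(b) follows from~\eqref{eq:block} and monotonicity.
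\end{proof}

\section{Final Algorithm}\label{sec:final}

\begin{theorem}[Base Meta-Theorem]\label{thm:base}
Given a \BC$_1$-query $(\phi,\target)$, $0<\eps\le1/2$ and a graph $G$ with a
$k$-expression $\chi$, a $(1+\eps)$-approximate answer can be computed in time
$(\log M/\eps)^{f(|\phi|,k)}\cdot|\chi|$, for a computable $f$.
\end{theorem}

\begin{proof}
Let $\alpha=1+\eps$ and compute the list of Lemma~\ref{lem:list}. Using
Lemma~\ref{lem:read}(a), find a member $\bar W^-$ of largest target value $m^-$
among those satisfying $\phi$, and a member $\bar W^+$ of largest target value
$m^+$ among those satisfying $\phi_\alpha$. If there is no such member, the
respective value is $-\infty$. This takes bounded time per member.

Trivially, $m^-\le\opt(\phi)$ and $m^+\le\opt(\phi_\alpha)$. By
Lemma~\ref{lem:read}(b), for every solution of $\phi_\lambda$ the list contains a
solution of $\phi_{\alpha\lambda}$ whose target value is at least as large.
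Taking $\lambda=1/\alpha$ gives $\opt(\phi_{1/\alpha})\le m^-$, and taking
$\lambda=1$ gives $\opt(\phi)\le m^+$.
\end{proof}

\subsection{Proofs of the Algorithmic Meta-Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Theorem~\ref{thm:expr} provides an expression, whose size is at most the time
$g(\cw(G))\cdot n^2$ taken to compute it. Theorem~\ref{thm:base} then gives the
first bound. The second follows because $1/\eps\ge2$ and
$(\log M)^c\le(2000c)^c\,M^{0.001}$ for all $c\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We use the usual reduction to $\CMSO_1$. Subdivide every edge by a vertex that
receives a new color and inherits the colors and weights of the edge. All
weights left undefined are zero. The resulting graph $G'$ has at most
$(\tw(G)+1)n$ vertices and treewidth at most $\tw(G)+1$.

In $\phi$, read edge variables as vertex variables, and likewise for sets.
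Incidence becomes adjacency, and adjacency becomes ``distinct and with a common
neighbor''. Restrict each variable to the correct kind of vertices by a
comparison-free guard. Guards of free and existential variables are added as
conjuncts, and a block $\forall\bar Y\psi$ becomes
$\forall\bar Y(\neg\mathrm{guard}(\bar Y)\lor\psi')$, where $\psi'$ is the
translation of $\psi$. Comparisons stay unchanged and unnegated. We thus get a
\BC$_1$-query on $G'$ with the same $M$, the same target, and the same solutions
for every $\lambda$. By Theorem~\ref{thm:expr}, an expression for $G'$ of width
bounded in terms of $\tw(G)$ is found in time linear in $n$. We conclude as for
Theorem~\ref{thm:cw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For \BC$_2$, first pass to $G'$ as above. All numbers in profiles are at most
$N=2|\phi|^2M^2n'$, where $n'$ is the number of vertices of the graph we work
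on. Run the algorithm with $\eps=1/N$. Integers $0\le x<y\le N$ satisfy
$y>(1+1/N)x$, so the final list is in fact $1$-representative. By
Lemma~\ref{lem:read}(b) with $\alpha=\lambda=1$, we get $m^-=\opt(\phi)$. Since
$\log M/\eps=N\log M$, the running time is $(M+n)^{f(|\phi|,k)}$ for a suitable
computable $f$.
\end{proof}

\end{document}
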